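\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\dA}{\mathscr{A}}
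\newcommand{\dB}{\mathscr{B}}
\newcommand{\dC}{\mathscr{C}}
\newcommand{\dD}{\mathscr{D}}
\newcommand{\dN}{\mathscr{N}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Db}{\mathcal{D}^{\mathrm{b}}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Hqe}{\mathsf{Hqe}}
\newcommand{\Inf}{\mathsf{Inf}_{\CN}}
\newcommand{\Def}{\mathsf{Def}_{\CN}}
\newcommand{\Sn}{\CS_{\CN}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\sse}{\subseteq}
\newcommand{\xto}{\xrightarrow}
\newcommand{\ovl}{\overline}

\begin{document}
\setlength{\baselineskip}{15pt}
\title{The exact dg subquotient via factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mochizuki and Ogawa proved that the subquotient of an algebraic extriangulated category by an extension-closed subcategory is enhanced by a Drinfeld dg quotient of a cohomological envelope. We give a short proof of their theorem. It rests on one lemma about morphisms of a triangulated category that factor through an extension-closed subcategory. The lemma provides fractions for the relevant Verdier quotient, and the universal property of the subquotient is read off from these fractions. We need no ordered filtration, no heart structure and no prior construction of the subquotient. The enhancement and its universal property are obtained without weak idempotent completeness. Independently, we shorten the construction of the subquotient for extriangulated categories that need not be algebraic.
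\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Serre quotients of abelian categories and Verdier quotients of triangulated categories are instances of one construction, the Nakaoka-Ogawa-Sakai localization \cite{NOS22} of an extriangulated category \cite{NP19}. When a triangulated category is enhanced by a differential graded (= dg) category, its Verdier quotients are enhanced by Drinfeld's dg quotients \cite{Dri04}. Extriangulated categories have enhancements too, namely Chen's exact dg categories \cite{Che23,Che24a}, and Chen lifted ideal quotients by projective-injective objects to dg quotients \cite{Che24b}.

Mochizuki and Ogawa \cite{MO25} found a common generalization of these two liftings. An extension-closed subcategory $\CN$ of an extriangulated category $\CA$ determines a substructure $\CA_\CN$, and they call the localization $\CA_\CN/\CN$ the \emph{extriangulated subquotient}. Given an enhancement $\dA$ of $\CA$, they form the corresponding substructure $\dA_\dN$ and its \emph{cohomological envelope} $\dA_\dN^\coh$, whose positive cohomology records the higher extensions. We recall the definitions in \S\ref{sec:prelim}. Our purpose is a short proof of their main result \cite[Thm.~4.17]{MO25}, together with \cite[Cor.~3.32]{MO25}, in the following form.

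\begin{mainthm}\label{thm:A}
Let $\dA$ be an exact dg category and $\dN\sse\dA$ an extension-closed subcategory. Put $\CA=H^0\dA$ and $\CN=H^0\dN$.
\begin{enumerate}
\item The dg quotient $\dA_\dN^\coh/\dN$ has a natural exact structure for which both morphisms in
\[
\dN\longrightarrow\dA_\dN^\coh\overset{Q}{\longrightarrow}\dA_\dN^\coh/\dN
\]
are exact.
\item The functor $H^0Q$ is universal among the exact functors on $\CA_\CN$ that annihilate $\CN$. Its kernel consists of the retracts of objects of $\CN$.
\item The exact dg category $\dA_\dN^\coh/\dN$ is cohomological.
\end{enumerate}
In particular, if $\CA$ is weakly idempotent complete \textup{(WIC)} and $\CN$ is closed under direct summands, then the sequence in \textup{(1)} enhances the extriangulated subquotient $\CN\to\CA_\CN\to\CA_\CN/\CN$, and $\CA_\CN/\CN$ is algebraic.
\end{mainthm}

The hypotheses of the last sentence are those under which \cite{MO25} defines the subquotient. That definition does not require an enhancement, and it is justified by the next result \cite[Thm.~3.23]{MO25}. Assertions (1)--(3) above do not depend on it. We give it a short proof as well, so that all three theorems announced in the introduction of \cite{MO25} are covered.

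\begin{mainthm}\label{thm:B}
Let $\CA$ be a WIC extriangulated category and $\CN\sse\CA$ a subcategory closed under extensions and direct summands. Then $\CN$ is thick in $\CA_\CN$, and the associated class $\Sn$ of morphisms of $\CA_\CN$ satisfies the hypotheses of the localization theorem of \cite{NOS22}. The resulting exact functor $\CA_\CN\to\CA_\CN/\CN$ is universal among those that annihilate $\CN$. Its kernel is $\CN$, and the morphisms it inverts are exactly those of $\Sn$.
\end{mainthm}

Let us compare our argument with the earlier ones. As in \cite{MO25}, we embed $\CA_\CN$ in Chen's bounded derived category $\CD$ and divide by the triangulated subcategory $\CT$ generated by $\CN$. The difficulty is to control the morphisms of $\CD/\CT$. In \cite[\S 3.4]{MO25}, the objects to be annihilated are first given filtrations whose factors are shifts of $\CN$ in increasing order. Roofs are then shortened by induction from both ends of the filtration, and the outcome is compared with the subquotient, which has been constructed beforehand. More recently, Harpaz and Marlowe \cite{HM26} studied the corresponding inclusions of exact $\infty$-categories under the name of Keller inclusions. They show that the quotient is a Dwyer-Kan localization and that stable envelopes turn it into a Verdier quotient. Their proof also starts from ordered filtrations, supplied by the bounded heart structures of \cite{SW25}, and continues through a description of mapping spaces and an $\infty$-categorical calculus of fractions. It yields $\infty$-categorical and $K$-theoretic statements that we do not address.

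The point of this article is that the filtrations need not be ordered. The factorization properties that one wants are themselves stable under extensions (Lemma~\ref{lem:extension}), so it suffices to check them on generators. This gives fractions whose denominators are single deflations (Proposition~\ref{prop:fractions}). The image of $\CA$ in $\CD/\CT$ is then extension-closed, hence extriangulated, and its universal property can be verified directly. From dg theory we quote only Chen's foundational results and Drinfeld's theorem. No result of \cite{MO25} or \cite{HM26} is assumed.

Several ideas are borrowed. The condition $(\spadesuit)$ below goes back to Keller \cite[\S 12]{Kel96}, and its combination with effaceability in Lemma~\ref{lem:setup} comes from \cite[\S 3.4]{MO25}. Factorizations related to those of Lemma~\ref{lem:factor} are derived from heart structures in \cite[\S 3.2]{HM26}. The proof of Lemma~\ref{lem:extension} adapts the classical argument that effaceable functors are closed under extensions, cf.\ \cite[App.~A]{Kel90}. Reducing a roof first at its source and then at its target is familiar from the comparison of Verdier quotients with ideal quotients, see \cite{IY20}. Further credits are given where they apply.

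In \S\ref{sec:prelim} we fix the definitions and state the quoted results. The core of the proof is \S\ref{sec:verdier}, which uses only triangulated categories. Theorem~\ref{thm:A} is deduced in \S\ref{sec:dg}. The proof of Theorem~\ref{thm:B} occupies \S\ref{sec:general} and is independent of \S\S\ref{sec:verdier}--\ref{sec:dg}.

\medskip
\noindent
{\bf Notation and convention.}
Categories are small and linear over a commutative ring $k$. Subcategories are full, and extension-closed ones contain $0$. We do not distinguish a subcategory from its closure under isomorphisms, or under homotopy equivalences in the dg case. We write $[\CM]$ for the ideal of morphisms that factor through an object of $\CM$. Thus $\CD(\CX,\CY)\sse[\CM]$ says that every morphism from an object of $\CX$ to an object of $\CY$ has such a factorization. The letters $N,N',N''$ always denote objects of $\CN$. Morphisms of dg categories are taken in $\Hqe$, the localization at the quasi-equivalences.

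\section{Extriangulated categories and their enhancements}\label{sec:prelim}
This section introduces the objects in Theorem~\ref{thm:A}: the substructure in \S\ref{subsec:sub}, the envelope in \S\ref{subsec:env} and the dg quotient in \S\ref{subsec:dri}. For the axioms of extriangulated and exact dg categories we refer to \cite{NP19} and \cite{Che24a}.

\subsection{The substructure determined by a subcategory}\label{subsec:sub}
Let $\CN$ be an extension-closed subcategory of an extriangulated category $(\CA,\BE,\fs)$. An additive subbifunctor of $\BE$ is \emph{closed} if it defines an extriangulated structure on $\CA$. This holds if and only if its inflations, or equivalently its deflations, are stable under composition, and intersections of closed subbifunctors are closed \cite[Prop.~3.16, Cor.~3.14]{HLN21}.

\begin{definition}\label{def:sub}
An extension $\delta\in\BE(C,A)$ belongs to $\BE^R_\CN$ if, for each $a\colon A\to N$, we have $a_*\delta=c^*\eta$ for some $c\colon C\to N'$ and $\eta\in\BE(N',N)$. We define $\BE^L_\CN$ dually, and put $\BE_\CN=\BE^R_\CN\cap\BE^L_\CN$ and $\CA_\CN=(\CA,\BE_\CN,\fs|_{\BE_\CN})$.
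\end{definition}

This is the substructure of \cite[Prop.~A.4]{Che23} and \cite[Prop.~3.21]{MO25}. (In item (2) of the latter, $\BE_{[\CN]}$ is to be read as its dual $\BE^{[\CN]}$.) We reprove the known properties that we need.

\begin{lemma}\label{lem:sub}
The subbifunctor $\BE_\CN$ is closed and agrees with $\BE$ on $\CN$. Moreover, $\CA_\CN$ satisfies the following condition.
\begin{itemize}
\item[$(\spadesuit)$] Each element of $\BE_\CN(C,N)$ is a pullback, and each element of $\BE_\CN(N,A)$ is a pushout, of an extension between two objects of $\CN$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\CN$ is additive, $\BE^R_\CN$ is an additive subbifunctor. Let $\delta$ and $\eta$ be realized by $A\xto{x}B\to C$ and $N\xto{i}N''\to N'$. By the long exact sequences of these conflations, $a_*\delta$ is a pullback of $\eta$ if and only if $(ia)_*\delta=0$, that is, if and only if $ia$ factors through $x$. Hence $\delta\in\BE^R_\CN$ means that every $A\to N$ extends along $x$ after composition with an inflation of $\CN$. This property of $x$ is stable under composition. So $\BE^R_\CN$ is closed, as are $\BE^L_\CN$ by duality and their intersection. The other assertions follow by taking identity morphisms in Definition~\ref{def:sub}.
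\end{proof}

Recall that an \emph{exact functor} $(F,\phi)\colon(\CA,\BE,\fs)\to(\CA',\BE',\fs')$ consists of an additive functor $F$ and a natural homomorphism $\phi\colon\BE(C,A)\to\BE'(FC,FA)$ such that $F$ sends realizations of $\delta$ to realizations of $\phi(\delta)$. It is \emph{universal} among the exact functors with a given property if it has that property and every other such functor factors through it by a unique exact functor.

We write $\Def$ for the class of deflations with cocone in $\CN$, and $\Inf$ for the class of inflations with cone in $\CN$. Both are stable under composition by (ET4) and its dual. An exact functor that annihilates $\CN$ inverts both classes, since a conflation with a zero end term splits.

\subsection{The cohomological envelope}\label{subsec:env}
The homotopy category of an exact dg category is extriangulated, and extriangulated categories exact equivalent to one of this form are called \emph{algebraic}. We use three facts from \cite[\S 4]{Che24a}.
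\begin{itemize}
\item Exact structures on $\dA$ correspond to exact structures on its connective cover $\tau_{\leq0}\dA$.
\item Exact substructures of $\dA$ correspond to closed subbifunctors on $H^0\dA$. We write $\dA_\dN$ for the substructure corresponding to $\BE_\CN$.
\item An extension-closed subcategory of a pretriangulated dg category $\dD$ inherits an exact structure. On its homotopy category we have $\BE(C,A)=(H^0\dD)(C,A[1])$, and extensions are realized by triangles. These structures are natural in dg functors between such pairs.
\end{itemize}

\begin{theorem}[{\cite[Thm.~3.1, Prop.~3.17]{Che24b}}]\label{thm:chen}
Let $\dA$ be an exact dg category. There is a universal exact morphism $\tau_{\leq0}\dA\to\Db_\dg(\tau_{\leq0}\dA)$ to a pretriangulated dg category, with the following properties.
\begin{enumerate}
\item Its quasi-essential image $\dA^\coh$ is extension-closed, and $\tau_{\leq0}\dA\to\tau_{\leq0}(\dA^\coh)$ is an exact quasi-equivalence.
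\item Let $f\colon A\to B[n]$ be a morphism of $H^0\Db_\dg(\tau_{\leq0}\dA)$ with $A,B\in\dA$ and $n\geq1$. Then $f$ is \emph{effaceable}: we have $fp=0$ for some deflation $p$ of $H^0\dA$, and $i[n]f=0$ for some inflation $i$ of $H^0\dA$.
\end{enumerate}
\end{theorem}

Following \cite{MO25}, we call $\dA^\coh$ the \emph{cohomological envelope} of $\dA$. An exact dg category is \emph{cohomological} if it is exact quasi-equivalent to such an envelope. We put $\dA_\dN^\coh=(\dA_\dN)^\coh$ and identify its homotopy category with $\CA_\CN$. As in \cite{MO25}, its full dg subcategory on the objects of $\CN$ is again denoted by $\dN$.

\subsection{The Drinfeld dg quotient}\label{subsec:dri}
Let $\dC$ be a dg category whose Hom complexes are homotopically flat over $k$, and let $\dN\sse\dC$ be a subcategory. Form $\dC/\dN$ by freely adjoining, for each $N\in\dN$, an endomorphism $\varepsilon_N$ of degree $-1$ with $d\varepsilon_N=\id_N$. We write $\tr(\dC)$ for the homotopy category of the pretriangulated hull of $\dC$.

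\begin{theorem}[{\cite[\S 3.1, Thm.~3.4]{Dri04}, see also \cite{Tab10}}]\label{thm:drinfeld}
The dg category $\dC/\dN$ is the dg quotient of $\dC$ by $\dN$, and the canonical functor $\tr(\dC)/\tr(\dN)\to\tr(\dC/\dN)$ is a triangle equivalence.
\end{theorem}

\section{Extension-closed subcategories in a Verdier quotient}\label{sec:verdier}
In this section $\CD$ is any triangulated category, and $\langle\CX\rangle$ denotes the smallest extension-closed subcategory containing $\CX$. We establish two factorization properties in \S\ref{subsec:factor}, turn them into fractions in \S\ref{subsec:fractions}, and obtain the universal property in \S\ref{subsec:universal}.

\begin{setup}\label{setup}
Let $\CN\sse\CA$ be extension-closed subcategories of $\CD$ such that, for all $n\geq1$,
\begin{equation}\label{eq:setup}
\CD(\CA,\CN[n])\sse\bigl[\CN[n-1]\bigr]
\quad\text{and}\quad
\CD(\CN[-n],\CA)\sse\bigl[\CN[1-n]\bigr].
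\end{equation}
Let $\CT=\langle\CN[i]\mid i\in\BZ\rangle$ be the triangulated subcategory generated by $\CN$ and $L\colon\CD\to\CD/\CT$ the Verdier quotient. Let $\CB\sse\CD/\CT$ be the subcategory with the same objects as $\CA$.
\end{setup}

\begin{theorem}\label{thm:verdier}
The subcategory $\CB$ is extension-closed in $\CD/\CT$. The exact functor $L\colon\CA\to\CB$ is universal among those that annihilate $\CN$, and its kernel consists of the retracts in $\CA$ of objects of $\CN$.
\end{theorem}

\subsection{Factorizations}\label{subsec:factor}
The following lemma replaces all arguments with filtrations.

\begin{lemma}\label{lem:extension}
Let $\CM\sse\CD$ be extension-closed, and suppose that $\CD(\CX,\CY)\sse[\CM]$.
\begin{enumerate}
\item If $\CX$ is extension-closed and contains $\CM[-1]$, then $\CD(\CX,\langle\CY\rangle)\sse[\CM]$.
\item If $\CY$ is extension-closed and contains $\CM[1]$, then $\CD(\langle\CX\rangle,\CY)\sse[\CM]$.
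\end{enumerate}
\end{lemma}
\begin{proof}
By duality it suffices to prove (1). Call $s\colon X'\to X$ a \emph{cover} if its cone lies in $\CM$. A morphism $f$ lies in $[\CM]$ if and only if $fs=0$ for some cover $s$. Covers are stable under composition by the octahedral axiom, and $X\in\CX$ implies $X'\in\CX$ by hypothesis.

Let $Y_1\xto{i}Y\xto{p}Y_2\to Y_1[1]$ be a triangle with $\CD(\CX,Y_j)\sse[\CM]$ for $j=1,2$, and let $f\colon X\to Y$ with $X\in\CX$. Choose a cover $s$ with $pfs=0$, write $fs=ig$, and choose a cover $s'$ with $gs'=0$. Then $fss'=0$, so $f\in[\CM]$.
\end{proof}

Put $\CA^+=\langle\CA[i]\mid i\geq0\rangle$, $\CA^-=\langle\CA[i]\mid i\leq0\rangle$ and $\CN^-=\langle\CN[i]\mid i\leq0\rangle$.

\begin{lemma}\label{lem:factor}
We have $\CD(\CA^-,\CT)\sse[\CN^-]$ and $\CD(\CN^-,\CA^+)\sse[\CN]$.
\end{lemma}
\begin{proof}
Let $n\geq1$. Shifting \eqref{eq:setup} gives $\CD(\CA[i],\CN[n])\sse\bigl[\CN[n-1]\bigr]$ for all $i\leq0$. Lemma~\ref{lem:extension}(2), with $\CM=\CN[n-1]$ and $\CY=\CN[n]$, yields $\CD(\CA^-,\CN[n])\sse\bigl[\CN[n-1]\bigr]$. By iteration and duality,
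\[
\CD(\CA^-,\CN[n])\sse[\CN]
\quad\text{and}\quad
\CD(\CN[-n],\CA^+)\sse[\CN]
\qquad(n\geq0).
\]
Thus $\CD(\CA^-,\CN[n])\sse[\CN^-]$ for all $n\in\BZ$, the case $n<0$ being trivial. The first assertion is now Lemma~\ref{lem:extension}(1) with $\CM=\CN^-$ and $\CX=\CA^-$. The second is Lemma~\ref{lem:extension}(2) with $\CM=\CN$ and $\CY=\CA^+$.
\end{proof}

\subsection{Fractions}\label{subsec:fractions}
Recall that every morphism of $\CD/\CT$ has the form $L(g)L(t)^{-1}$ with the cone of $t$ in $\CT$, and that $L(f)=0$ if and only if $f\in[\CT]$, see \cite[\S 2.1]{Nee01}.

\begin{proposition}\label{prop:fractions}
Let $A\in\CA$ and $Y\in\CA^+$.
\begin{enumerate}
\item A morphism $f\colon A\to Y$ satisfies $L(f)=0$ if and only if $f\in[\CN]$.
\item Every $\alpha\colon LA\to LY$ equals $L(f)L(s)^{-1}$ for some deflation $s\colon A'\to A$ of $\CA$ in $\Def$ and some $f\colon A'\to Y$.
\end{enumerate}
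\end{proposition}
\begin{proof}
(1) A composite $A\to T\to Y$ with $T\in\CT$ factors through $\CN^-$ by the first half of Lemma~\ref{lem:factor}, and hence through $\CN$ by the second half. The converse is clear.

(2) Write $\alpha L(t)=L(g)$, where $t$ lies in a triangle $T[-1]\xto{w}X\xto{t}A\to T$ with $T\in\CT$. By Lemma~\ref{lem:factor}, the last morphism factors as $A\to T'\to T$ with $T'\in\CN^-$. The cocone $X'\to A$ of $A\to T'$ then factors through $t$, so we may assume that $T\in\CN^-$. By Lemma~\ref{lem:factor} again, $gw$ factors as $T[-1]\xto{a}N\xto{b}Y$. A homotopy pushout of $w$ along $a$ gives a morphism of triangles \cite[Lem.~1.4.4]{Nee01}
\[
\begin{tikzcd}[row sep=0.6cm]
T[-1]\arrow{r}{w}\arrow{d}[swap]{a}&X\arrow{r}{t}\arrow{d}{c}&A\arrow{r}\arrow[equal]{d}&T\arrow{d}\\
N\arrow{r}&A'\arrow{r}{s}&A\arrow{r}&N[1].
\end{tikzcd}
\]
The bottom row shows that $A'\in\CA$ and $s\in\Def$. Since $gw=ba$, there is $f\colon A'\to Y$ with $fc=g$. Therefore $\alpha=L(fc)L(sc)^{-1}=L(f)L(s)^{-1}$.
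\end{proof}

\subsection{The universal property}\label{subsec:universal}
What remains is a formal computation with these fractions.

\begin{proof}[Proof of Theorem~\ref{thm:verdier}]
The kernel is given by Proposition~\ref{prop:fractions}(1), applied to identity morphisms. Let $A,C\in\CA$, and write a morphism $\alpha\colon LC\to LA[1]$ as $L(\delta)L(s)^{-1}$ with $s\colon C'\to C$ in $\Def$. Realize $\delta$ by a conflation $A\xto{x}B\xto{y}C'$ of $\CA$. Then
\begin{equation}\label{eq:triangle}
LA\xto{L(x)}LB\xto{L(sy)}LC\xto{\alpha}LA[1]
\end{equation}
is a triangle. Hence $\CB$ is extension-closed, and $L\colon\CA\to\CB$ is exact for the inherited structures.

Let $(F,\phi)\colon\CA\to\CC$ be an exact functor annihilating $\CN$. We treat morphisms and extensions together and call both \emph{arrows}. So an arrow of $\CA$ is a morphism $f\colon A\to B[n]$ with $A,B\in\CA$ and $n\in\{0,1\}$. We write $F(f)$ for $\phi(f)$ when $n=1$, and we write pullbacks and pushouts of extensions as composites. By Proposition~\ref{prop:fractions}(1), $F(f)$ depends only on $L(f)$. By Proposition~\ref{prop:fractions}(2), an exact functor $F'$ with $F'L=F$ must agree with $F$ on objects and be given on arrows by
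\[
F'(\alpha)=F(f)F(s)^{-1}\qquad\text{for }\alpha=L(f)L(s)^{-1},\ s\in\Def.
\]
This proves uniqueness. For existence, we claim that a morphism $u$ and an arrow $g$ of $\CA$ satisfy
\begin{equation}\label{eq:key}
\alpha L(u)=L(g)\quad\Longrightarrow\quad F(f)F(s)^{-1}F(u)=F(g).
\end{equation}
Indeed, pulling back $s$ along $u$ gives $su'=us'$ with $s'\in\Def$. Then $L(fu')=L(gs')$, so
\[
F(f)F(s)^{-1}F(u)F(s')=F(fu')=F(g)F(s'),
\]
and $F(s')$ is invertible.

Taking for $u$ another denominator of $\alpha$ in \eqref{eq:key}, we see that $F'$ is well defined, and $F'L=F$. It is additive because parallel arrows $\alpha,\alpha'$ have a common denominator $st$, where $s$ is a denominator of $\alpha$ and $t$ is one of $\alpha'L(s)$. For morphisms $u,v$ of $\CA$ we have
\[
F'(L(v)\alpha)=F(v)F'(\alpha)
\quad\text{and}\quad
F'(\alpha L(u))=F'(\alpha)F(u).
\]
The first equality holds by definition. For the second, write $\alpha L(ut)=L(g)$ with $t\in\Def$; by \eqref{eq:key}, both sides become $F(g)$ after composition with $F(t)$. Every morphism of $\CB$ is a fraction, so these equalities show that $F'$ is functorial on morphisms and natural on extensions. Finally, $F'$ sends the conflation in \eqref{eq:triangle} to $(F(x),F(s)F(y))$, which realizes $F(\delta)F(s)^{-1}=F'(\alpha)$. Thus $F'$ is exact.
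\end{proof}

\section{The exact dg subquotient}\label{sec:dg}
We now prove Theorem~\ref{thm:A}. Let $\dD$ be a cofibrant model of $\Db_\dg(\tau_{\leq0}\dA_\dN)$, so that its Hom complexes are homotopically flat. We have subcategories $\dN\sse\dA_\dN^\coh\sse\dD$. Their homotopy categories $\CN\sse\CA_\CN$ are extension-closed in $\CD=H^0\dD$.

\begin{lemma}\label{lem:setup}
The subcategories $\CN\sse\CA_\CN$ of $\CD$ satisfy Setup~\ref{setup}.
\end{lemma}
\begin{proof}
Let $f\colon A\to N[n]$ with $A\in\CA_\CN$ and $n\geq1$. Theorem~\ref{thm:chen}(2) gives a triangle $N\xto{i}B\to C\xto{\delta}N[1]$ with $C\in\CA_\CN$ and $i[n]f=0$. Hence $f$ factors through $\delta[n-1]$, and $\delta\in[\CN]$ by $(\spadesuit)$. The other half of \eqref{eq:setup} is dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1), (2) By Theorem~\ref{thm:drinfeld}, $\dD/\dN$ is pretriangulated with homotopy category $\CD/\CT$. A morphism of $\dD/\dN$ is a sum of words whose intermediate objects lie in $\dN$. Therefore $\dB=\dA_\dN^\coh/\dN$ is a full dg subcategory of $\dD/\dN$, and $H^0Q$ is the functor $L\colon\CA_\CN\to\CB$ of Theorem~\ref{thm:verdier}. By that theorem $\dB$ is extension-closed, so it inherits an exact structure, and (2) holds. The morphism $Q$ is exact as a restriction of $\dD\to\dD/\dN$, and the inclusion of the extension-closed subcategory $\dN$ is exact as well.

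(3) We use the standard dimension shifting for realization functors, cf.\ \cite[Prop.~3.1.16]{BBD82} and, for exact dg categories, \cite[Thm.~3.2]{Plo26}. The exact morphism $\tau_{\leq0}\dB\to\dD/\dN$ extends to a morphism $R\colon\Db_\dg(\tau_{\leq0}\dB)\to\dD/\dN$. For $A,B\in\dB$, it induces maps
\[
R^n\colon H^n\dB^\coh(A,B)\longrightarrow H^n\dB(A,B)=(\CD/\CT)(A,B[n]).
\]
They are bijective for $n\leq0$ by Theorem~\ref{thm:chen}(1). Let $n\geq1$ and suppose that all the maps $R^{n-1}$ are bijective. A conflation $K\xto{i}A'\xto{p}A$ of $\dB$ gives compatible long exact sequences on the two sides. In each of them, the kernel of $p^*$ in degree $n$ is the cokernel of $i^*$ in degree $n-1$. So $R^n$ restricts to a bijection between the two kernels of $p^*$.

It is thus enough to see that every element of either side is killed by some deflation $p$. On the left, this is Theorem~\ref{thm:chen}(2). On the right, Proposition~\ref{prop:fractions}(2) writes an element as $L(f)L(s)^{-1}$ with $s\in\Def$. By Theorem~\ref{thm:chen}(2) we have $fq=0$ for a deflation $q$ of $\CA_\CN$, and we take $p=L(sq)$. Consequently $R$ restricts to a quasi-equivalence $\dB^\coh\to\dB$. It identifies the exact structures, since both correspond to that of $\tau_{\leq0}\dB$. Hence $\dB$ is cohomological.

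For the last assertion, the subquotient $\CA_\CN\to\CA_\CN/\CN$ is also universal among the exact functors annihilating $\CN$ (Theorem~\ref{thm:B}). By (2), there is therefore an exact equivalence $\CA_\CN/\CN\simeq H^0\dB$ compatible with the two quotient functors.
\end{proof}

\section{The subquotient without an enhancement}\label{sec:general}
This section proves Theorem~\ref{thm:B}. We state the localization theorem in \S\ref{subsec:NOS} and check its hypotheses in \S\ref{subsec:check}.

\subsection{The localization theorem}\label{subsec:NOS}
Let $\CS$ be a class of morphisms of an extriangulated category $\CA$ which contains the isomorphisms and is stable under composition and finite direct sums. Let $\CN_\CS$ consist of the objects $X$ for which $0\to X$ and $X\to0$ lie in $\CS$. Put $\ovl{\CA}=\CA/[\CN_\CS]$, and let $\ovl{\CS}$ be the closure of the image of $\CS$ under composition with isomorphisms of $\ovl{\CA}$.

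\begin{theorem}[{\cite[Thm.~3.5]{NOS22}}]\label{thm:NOS}
Assume the following conditions.
\begin{enumerate}[label=\textup{(MR\arabic*)}]
\item $\ovl{\CS}$ has the $2$-out-of-$3$ property.
\item $\ovl{\CS}$ is a multiplicative system in $\ovl{\CA}$.
\item Let $(x,y)$ and $(x',y')$ realize $\delta$ and $\delta'$. If $a_*\delta=c^*\delta'$ and $\ovl{a},\ovl{c}\in\ovl{\CS}$, then some $\ovl{b}\in\ovl{\CS}$ satisfies $\ovl{bx}=\ovl{x'a}$ and $\ovl{y'b}=\ovl{cy}$.
\item The morphisms $\ovl{vyu}$, with $\ovl{u},\ovl{v}\in\ovl{\CS}$ and $y$ a deflation, are stable under composition. The same holds for inflations.
\end{enumerate}
Then $\CA[\CS^{-1}]=\ovl{\CA}[\ovl{\CS}{}^{-1}]$ has an extriangulated structure for which the localization functor is universal among the exact functors inverting $\CS$.
\end{theorem}

\subsection{Verification of the hypotheses}\label{subsec:check}
Let $\CA$ and $\CN$ be as in Theorem~\ref{thm:B}. From now on, all conflations are those of $\CA_\CN$. Let $\CS=\Sn$ be the class of finite composites of morphisms in $\Inf\cup\Def$. It contains the isomorphisms and is stable under composition and finite direct sums. By definition, $\CA_\CN/\CN$ is the localization at $\CS$. The subcategory $\CN$ is called \emph{thick} if it contains the third term of a conflation whenever it contains the other two.

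Bars denote images in $\CA/[\CN]$. By (WIC), retracts in $\CA$ are direct summands, so the zero objects of $\CA/[\CN]$ are exactly the objects of $\CN$. Item (1) of the next lemma is the factorization found in \cite[Lem.~3.15]{MO25}, and the idea of using item (2) comes from \cite{NOS22,Oga24}.

\begin{lemma}\label{lem:S}
The following statements and their duals hold.
\begin{enumerate}
\item A morphism $s\colon A\to B$ lies in $\CS$ if and only if $[s\ b]\colon A\oplus N\to B$ lies in $\Def$ for some $b\colon N\to B$.
\item If $s\in\CS$, then $\ovl{s}$ is monic and epic.
\item The class $\CS$ contains every $s$ with $\ovl{s}$ invertible, and it is stable under adding morphisms of $[\CN]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The condition is sufficient because $A\to A\oplus N$ lies in $\Inf$. It holds for $s\in\Def$, and it is stable under composition because $[ts\ tb\ c]=[t\ c]\circ([s\ b]\oplus\id)$. If $s\in\Inf$, then by $(\spadesuit)$ its conflation is a pushout of a conflation $N'\to N\to N''$. By \cite[Prop.~1.20]{LN19}, the pushout square can be chosen to fold into a conflation $N'\to A\oplus N\xto{[s\ b]}B$.

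(2) By (1) and duality, it suffices to show that $\ovl{s}$ is monic for $s\in\Def$. Suppose that $sf$ factors through $c\colon N\to B$. Then $f$ factors through the weak pullback of $s$ along $c$ given by the dual of \cite[Prop.~1.20]{LN19}. This object is an extension of two objects of $\CN$.

(3) If $\ovl{s}$ is invertible, then some $[s\ b]\colon A\oplus N\to B$ is a retraction. Its kernel exists by (WIC) and vanishes in $\CA/[\CN]$, so $[s\ b]\in\Def$. For the second claim, let $s\in\CS$, $a\colon A\to N$ and $b\colon N\to B$. Then $s+ba=[\id\ b]\circ(s\oplus\id_N)\circ\begin{bsmallmatrix}\id\\ a\end{bsmallmatrix}$, and the outer factors are invertible in $\CA/[\CN]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:S}(2), if one end of a morphism of $\CS$ lies in $\CN$, then so does the other. Hence $\CN$ is thick and $\CN_\CS=\CN$. By Lemma~\ref{lem:S}(3), we have $\ovl{s}\in\ovl{\CS}$ if and only if $s\in\CS$. By Lemma~\ref{lem:S}(1), each member of $\ovl{\CS}$ comes from $\Def$, up to an isomorphism of its source in $\ovl{\CA}$. In each condition we check one of the two dual halves.

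(MR2) The Ore condition holds because $\Def$ is stable under weak pullbacks. Cancellation holds by Lemma~\ref{lem:S}(2).

(MR3) Passing through a realization of $a_*\delta=c^*\delta'$, we reduce to the case $a=\id$ and its dual. Factoring $c$, we may assume that it lies in $\Def$ or in $\Inf$. In the first case, \cite[Prop.~3.15]{NP19} gives a morphism of conflations $(\id,b,c)$ in which $b$ is a deflation with the same cocone as $c$. In the second case, (ET4)$^{\op}$ gives one in which $b$ is an inflation with the same cone as $c$.

(MR1) Let $A\xto{s}B\xto{t}C$ satisfy $t,ts\in\CS$. We may assume that $t$ occurs in a conflation $N\to B\xto{t}C$. Its pullback along $ts$ is the split conflation $N\to N\oplus A\xto{\pi}A$. By (MR3), some $b\in\CS$ satisfies $\ovl{tb}=\ovl{ts\pi}$. Since $\ovl{t}$ is monic, we get $\ovl{s}=\ovl{b}\,\ovl{\pi}^{-1}\in\ovl{\CS}$.

(MR4) Let $y,y'$ be deflations and let $s\in\CS$, with $[s\ b]$ as in Lemma~\ref{lem:S}(1). Then
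\[
y'sy=\bigl(y'\circ[s\ b]\circ(y\oplus\id_N)\bigr)\circ\begin{bsmallmatrix}\id\\0\end{bsmallmatrix}
\]
is a morphism of $\CS$ followed by a deflation.

Theorem~\ref{thm:NOS} now gives an exact functor $Q\colon\CA_\CN\to\CA_\CN/\CN$. It has the stated universal property, because an exact functor inverts $\CS$ if and only if it annihilates $\CN$. By Lemma~\ref{lem:S}(2), the functor $\ovl{\CA}\to\CA_\CN/\CN$ is faithful, so $\Ker Q=\CN$.

Finally, suppose that $Q(f)$ is invertible, and write its inverse as $Q(g)Q(s)^{-1}$ with $s\in\Def$. By faithfulness, $s=fg+ba$ for some $b$ with source in $\CN$. Thus the deflation $s$ factors through $[f\ b]$, which is then a deflation by (WIC), see \cite[Prop.~2.7]{Kla22}. Since the exact functor $Q$ inverts $[f\ b]$, its cocone lies in $\Ker Q=\CN$. Hence $f\in\CS$.
\end{proof}

\end{document}
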